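\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assm}[thm]{Assumption}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\P}{\mathbb P}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ls}{\lesssim}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}\newcommand{\bd}{\mathbf d}
\newcommand{\bh}{\mathbf h}\newcommand{\bk}{\mathbf k}\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\mathbf u}\newcommand{\bv}{\mathbf v}\newcommand{\bx}{\mathbf x}
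\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\sL}{\mathsf L}
\newcommand{\cC}{\mathcal C}\newcommand{\cS}{\mathcal S}\newcommand{\cL}{\mathcal L}
\newcommand{\HS}{\mathrm{HS}}

\title{Optimal convergence rates for the eigenvector empirical spectral distribution of sample covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a real $M\times N$ matrix with independent centered entries of variance $N^{-1}$. Xi, Yang and Yin proved that the expected eigenvector empirical spectral distribution (VESD) of $\Sigma^{1/2}XX^T\Sigma^{1/2}$ is within $N^{-1+\ep}$ of its deterministic equivalent in Kolmogorov distance. They assumed six moments, a diagonal $\Sigma$ whose limiting law has regular edges and bulk, and $N/M$ bounded away from $1$. We prove the optimal rate $O(N^{-1})$ under four moments, and show that no smaller moment exponent suffices. The matrix $\Sigma$ need not be diagonal, and $M=N$ is allowed. Regularity is not assumed either: our bounds hold in the presence of cusps, small gaps and spikes, and depend on $\Sigma$ and the test vector through explicit parameters. Under the same assumptions we bound the mean Kolmogorov distance of the VESD itself at the optimal rate $O(N^{-1/2})$.
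\end{abstract}

\section{Introduction and main results}

Let $X=(X_{ij})$ be a real $M\times N$ matrix with independent entries, and let $\Sigma$ be a deterministic real positive-definite matrix with eigenvalues $\sigma_1\ge\dots\ge\sigma_M$. We study the eigenvectors of $Q_1=\Sigma^{1/2}XX^T\Sigma^{1/2}$ and $Q_2=X^T\Sigma X$ when $M$ and $N$ are comparable. For deterministic unit vectors $\bu\in\mathbb R^M$ and $\bv\in\mathbb R^N$, the \emph{eigenvector empirical spectral distributions} (VESD) are
\[
F_{Q_1,\bu}(E)=\bu^T\one(Q_1\le E)\bu,\qquad F_{Q_2,\bv}(E)=\bv^T\one(Q_2\le E)\bv .
\]
They weight each eigenvalue by the squared overlap of its eigenvector with the test vector. Since the work of Silverstein \cite{Sil} and of Bai, Miao and Pan \cite{BMP}, they have been used to compare the eigenmatrix with a Haar matrix. We measure their convergence in the Kolmogorov distance $\|F-G\|=\sup_E|F(E)-G(E)|$.

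For $\Sigma=I$, Xia, Qin and Bai \cite{XQB} obtained the rate $N^{-1/2}$ for the expected VESD under ten moments, and the almost sure rate $N^{-1/4+\ep}$ for the VESD under eight. Xi, Yang and Yin \cite{XYY} improved these to $N^{-1+\ep}$ under six moments and $N^{-1/2+\ep}$ under eight. Their theorem covers diagonal $\Sigma$ satisfying the regularity conditions of \cite{KY}, with $N/M$ away from $1$. They left open the case $N/M\to1$ and the case of non-diagonal $\Sigma$ under weak moment assumptions.

Later work includes central limit theorems for smooth statistics of the VESD \cite{Yang} and anisotropic local laws for columns with dependent coordinates \cite{FMPW,MM}. To our knowledge, the bound of \cite{XYY} on the expected VESD has not been improved. For the unweighted spectral distribution with $\Sigma=I$, bounds of order $N^{-1}$ in expectation are due to G\"otze and Tikhomirov \cite{GT}.

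In this paper we remove the factor $N^\ep$, lower the moment assumption to four, and treat both open cases. We also drop the regularity conditions.

\subsection{Main results}

Write $\langle g(\sigma)\rangle=N^{-1}\sum_{i=1}^Mg(\sigma_i)$. The deformed Mar\v cenko--Pastur (MP) law $F_{2c}$ \cite{MP} and the law $F_{1c,\bu}$ are defined by their Stieltjes transforms, which map $\mathbb C_+$ to $\mathbb C_+$ and satisfy
\[
\frac1{m_{2c}(z)}=-z+\Big\langle\frac{\sigma}{1+m_{2c}(z)\sigma}\Big\rangle,\qquad
m_{1c,\bu}(z)=-z^{-1}\bu^T(1+m_{2c}(z)\Sigma)^{-1}\bu .
\]
The function $\om=-1/m_{2c}$ extends continuously to $\mathbb R$. Let $\cS$ be the support of the continuous part of $F_{2c}$, and define
\[
\Lambda_\bu=1+\max_{E\in\cS}\big|(\Sigma-\om(E))^{-1}\bu\big|^2,\qquad \Lambda=\max_{|\bu|=1}\Lambda_\bu,\qquad
L_\Sigma=\begin{cases}1,&\Sigma\text{ diagonal},\\ \sqrt{1+\log\Lambda},&\text{otherwise.}\end{cases}
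\]
For well-conditioned $\Sigma$, $\Lambda_\bu$ is comparable to the supremum of the ratio of the densities of $F_{1c,\bu}$ and $F_{2c}$. Thus $\Lambda_\bu/N$ is the largest weight that the deterministic law predicts for a single eigenvector.

\begin{assm}\label{assm}
Fix $\tau\in(0,1)$.

(i) The $X_{ij}$ are real and independent, with $\E X_{ij}=0$, $\E X_{ij}^2=N^{-1}$ and $\E X_{ij}^4\le\tau^{-1}N^{-2}$.

(ii) $\tau\le N/M\le\tau^{-1}$.

(iii) $\sigma_1\le\tau^{-1}$ and $\sigma_{M\wedge\lceil(1+\tau)N\rceil}\ge\tau$.
\end{assm}

Condition (iii) holds for every $\Sigma$ with $\tau\le\Sigma\le\tau^{-1}$.

\begin{thm}\label{main}
Under Assumption \ref{assm} there is a constant $C$, depending only on $\tau$, such that
\begin{equation}\label{boundE}
\|\E F_{Q_1,\bu}-F_{1c,\bu}\|\le\frac{CL_\Sigma\Lambda_\bu}{N},\qquad \|\E F_{Q_2,\bv}-F_{2c}\|\le\frac{CL_\Sigma}{N},
\end{equation}
and
\begin{equation}\label{boundP}
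\E\|F_{Q_1,\bu}-F_{1c,\bu}\|\le C\sqrt{\frac{\Lambda_\bu}{N}},\qquad \E\|F_{Q_2,\bv}-F_{2c}\|\le\frac{C}{\sqrt N}.
\end{equation}
\end{thm}

\begin{cor}\label{cor}
Assume (i) and (ii), and let $\Sigma$, not necessarily diagonal, satisfy one of the following.

(a) Its spectrum satisfies the conditions of \cite{XYY}: $\sigma_1\le\tau^{-1}$, at least $\tau M$ eigenvalues exceed $\tau$, and all edges and bulk components of $F_{2c}$ are regular.

(b) $\tau\le\Sigma\le\tau^{-1}$, and every eigenvalue has multiplicity at least $\tau N$.

Then the left sides of \eqref{boundE} are $O(N^{-1})$, and those of \eqref{boundP} are $O(N^{-1/2})$, uniformly in $\bu$ and $\bv$.
\end{cor}

\begin{proof}
We check (iii), with a smaller $\tau$, and $\Lambda=O(1)$. In case (b), use $\langle\sigma^2|\sigma-\om|^{-2}\rangle=1$ on $\cS$ (see Section \ref{s:local}). In case (a), $|m_{2c}|$ and $|1+m_{2c}\sigma_i|$ are of order one on $\cS$, and $E_-=\min\cS\ge\tau$. Moreover, $\om_-=\om(E_-)$ is real and smaller than $\sigma_M$; see \cite[Section 2 and Appendix A]{KY}. Hence $\Lambda=O(1)$. We have $E_-=\om_-(1-\langle\sigma/(\sigma-\om_-)\rangle)$. If $\om_->0$, this gives $\sigma_M\ge\tau$. If $\om_-<0$, it gives $\langle\sigma/(\sigma+|\om_-|)\rangle\ge1+c$, so at least $(1+c')N$ eigenvalues exceed some $c'>0$.
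\end{proof}

\begin{rem}
Case (b) includes cusps and the square case $M=N$, $\Sigma=I$. Under Assumption \ref{assm} we always have $\Lambda\le CN$, so $L_\Sigma=O(\sqrt{\log N})$. We do not know whether $L_\Sigma$ can be removed for non-diagonal $\Sigma$ with unbounded $\Lambda$. We treat real entries only. Also, \eqref{boundP} is a bound in mean; it does not contain the tail and almost sure bounds that \cite{XYY} obtains under stronger moment assumptions.
\end{rem}

The proof adds the columns of $X$ one at a time while removing a deterministic substitute for them. This is a discrete form of the method of characteristics, which goes back to \cite{MP} and was used for local laws in, for example, \cite{vSW,MM}. A related interpolation is the resampling method of Henheik and Knowles, adapted to covariance matrices in \cite{MYZ}. Our main new step is the computation of the $1/N$ correction to the expected resolvent down to the microscopic scale. The absolute value of this correction need not have an integral of order $1/N$, but its contribution to the distribution function does have that order.

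Section \ref{s:opt} shows that the results are sharp. Section \ref{s:main} deduces Theorem \ref{main} from two resolvent estimates, which are proved in Section \ref{s:exp}. The appendix contains the proofs of three auxiliary results.

\section{Optimality and examples}\label{s:opt}

\emph{The rates.} Let $M=N$, $\Sigma=I$, and let $X$ be Gaussian. The second moments of $\E F_{Q_2,\bv}$ and $F_{2c}$ are $2+N^{-1}$ and $2$, and $\P(\|Q_2\|>x)\le e^{-cNx}$ for $x\ge9$. Hence $\|\E F_{Q_2,\bv}-F_{2c}\|\ge c/N$. Let $E$ be the median of $F_{2c}$. Given the eigenvalues, $F_{Q_2,\bv}(E)$ has the law $\mathrm{Beta}(k/2,(N-k)/2)$, where $k/N\to1/2$ in probability. Hence $\E\|F_{Q_2,\bv}-F_{2c}\|\ge cN^{-1/2}$.

\emph{The moment condition.} Keep $M=N$ and $\Sigma=I$, and take $\bv=\mathbf e_1$. Let the $\sqrt NX_{ij}$ be i.i.d.\ with tails of order $s^{-a}$, where $2<a<4$. With probability at least $cN^{1-a/2}$ we have $q:=(Q_2)_{11}\ge8$. Given the first column, the expected VESD has mean $q$ and second moment at most $q^2+q$. By the Paley--Zygmund inequality, it then gives mass at least $1/8$ to $(4,\infty)$. Thus $\|\E F_{Q_2,\bv}-F_{2c}\|\ge cN^{1-a/2}$, and \eqref{boundE} fails for every moment exponent below four.

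\emph{Spikes.} If $\bu$ is the eigenvector of a supercritical spike, then $F_{Q_1,\bu}$ has an atom of order one \cite{Paul}, while $F_{1c,\bu}$ is continuous on $(0,\infty)$. Here $\Lambda_\bu$ is of order $N$, and both sides of the first bound in \eqref{boundP} are of order one.

\section{Proof of Theorem \ref{main}}\label{s:main}

We may assume that $N$ is large. The constants in $\ls$, $\sim$ and $O(\cdot)$ depend only on $\tau$. We write $\|\cdot\|$, $\|\cdot\|_\HS$ and $\|\cdot\|_{\rm tr}$ for the operator, Hilbert--Schmidt and trace norms, and $\|\cdot\|_p$ for the $L^p(\P)$ norm. Transposes and covariances involve no complex conjugation, and $\Re$, $\Im$ act entrywise. Let $x_{ij}=\sqrt NX_{ij}$ and $\bx_j=(x_{ij})_i$. Throughout, $z=E+i\eta$ and $y=\Im\om$.

We treat $Q_1$ and $Q_2$ together. Let $F$ be the VESD, $F_c$ its deterministic equivalent, and $m$, $m_c$ their Stieltjes transforms. For $Q_1$ put $t(z)=1+|(\Sigma-\om)^{-1}\bu|^2$ and $t_*=\Lambda_\bu$. For $Q_2$ put $t(z)=t_*=1$.

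\subsection{Anisotropic local Mar\v cenko--Pastur law}\label{s:local}

The MP equation reads $z=\om\beta=\om+\langle\sigma\rangle-\langle\sigma^2/(\sigma-\om)\rangle$, where we set
\[
\beta=1-\Big\langle\frac{\sigma}{\sigma-\om}\Big\rangle,\qquad D=\frac{dz}{d\om}=1-\Big\langle\frac{\sigma^2}{(\sigma-\om)^2}\Big\rangle,\qquad B_p=\Big\langle\frac{\sigma^p}{|\sigma-\om|^2}\Big\rangle .
\]
We use a result of Biane \cite{Biane}. For a finite positive measure $\varrho$, the set $\{\om\in\mathbb C_+:\int|\sigma-\om|^{-2}d\varrho<1\}$ is the region above a continuous graph. The map $\om\mapsto\om+\int(\om-\sigma)^{-1}d\varrho$ sends it conformally onto $\mathbb C_+$ and extends to a homeomorphism of the closures.

Thus $\om(z)$ maps $\mathbb C_+$ onto $\Omega=\{B_2<1\}\cap\mathbb C_+$. We have $|\om-z|\ls1$, $\cS\subset[0,C]$, and $B_2=1$ on $\om(\cS)$. Direct computation gives, on $\Omega$,
\begin{equation}\label{ids}
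\eta=y(1-B_2),\qquad \beta=1-B_2+\bar\om B_1,\qquad \Re D=1-B_2+2y^2\langle\sigma^2|\sigma-\om|^{-4}\rangle>0 .
\end{equation}
Comparing $D'=dD/d\om$ with $D-1+B_2=-2iy\langle\sigma^2(\sigma-\om)^{-2}(\sigma-\bar\om)^{-1}\rangle$ gives
\begin{equation}\label{Dprime}
y|D'|\le3|D|\le6 .
\end{equation}

Fix a constant $\eta_1\ge1$ such that $\cS\subset[0,\eta_1]$ and $B_2\le1/2$ whenever $y\ge\eta_1$. Define
\[
\mathcal D=\{z:0<\eta\le4\eta_1,\ \operatorname{dist}(E,\cS\cup\{-1\})\le4\eta\},\qquad r(z)=\tau N\eta\,|\Im\beta|/|\beta|^2 .
\]
On $\mathcal D$, $r(z)$ is comparable to $N\eta\Im m_{2c}(z)$, the number of eigenvalues seen from $z$. Call $\om\in\Omega$ \emph{admissible} if $|\om|\ls1$ and $|\om-\om(E_0)|\ls y$ for some $E_0\in\cS\cup\{-1\}$.

\begin{lem}\label{geom}
(i) $y$ is increasing in $\eta$, and $|\om(E+i\eta')-\om(z)|\ls y(z)$ for $0\le\eta'\le\eta$.

(ii) If $\om$ is admissible, then $B_1\sim1$, $|\beta|\sim|\om|$, $|D|+1-B_2\ls|\om|$, and $|\sigma-\om|\sim|\sigma-\om(E_0)|+y$ for all real $\sigma$. There is a small constant $c_0$ such that $\Sigma\ge\tau$ if $\overline\Omega$ contains a point with $|\om|\le c_0$.

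(iii) For $z\in\mathcal D$ the point $\om(z)$ is admissible, and
\[
r\sim N\eta y/|\om|^2\ls N\sqrt\eta,\qquad t\ls t_*,\qquad tr\ls N .
\]
If $z'=E+i\eta'\in\mathcal D$ and $\eta'\ge\eta$, then $r(z')\gtrsim(\eta'/\eta)^{1/2}r(z)$ and $t(z')\ls t(z)$.
\end{lem}

\begin{proof}
(i) Since $\Re D>0$, $y$ increases in $\eta$ and $\Re\om$ increases in $E$. Also $\om=z-\langle\sigma\rangle+\int(x-z)^{-1}d\varrho(x)$ for a finite positive measure $\varrho$. Let $\chi$ be a smooth probability density supported in $[0,1]$. Then $|\int\chi(s)(x-s-i\theta)^{-1}ds-(x-i)^{-1}|\ls(1+x^2)^{-1}$ uniformly in $0<\theta\le1$. Therefore
\[
\Re\om(E+i\eta')\le\int\chi(s)\Re\om(E+s\eta+i\eta')\,ds\le\Re\om(z)+Cy(z).
\]
The lower bound is symmetric.

(ii) If $M>\lceil(1+\tau)N\rceil$, then $1\ge B_2\ge(1+\tau)(1+|\om|/\tau)^{-2}$, so $|\om|\gtrsim1$. Otherwise $\Sigma\ge\tau$. In both cases $B_2\le1$ implies $B_1\ls1$, and $B_1\gtrsim1$ is clear for bounded $\om$. The estimate for $|\sigma-\om|$ is immediate.

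Let $\om_0,\beta_0$ be the values at $E_0$. Then $|\beta_0|\sim|\om_0|$: on $\cS$ this follows from \eqref{ids}, and at $-1$ both are of order one. By Cauchy--Schwarz, $|\beta-\beta_0|\ls y$. Since $|\Im\beta|=B_1y$, we get $|\beta|\sim|\beta_0|+y\sim|\om|$. For $|\om|\le c_0$, both $D$ and $1-B_2$ equal $1-M/N+O(|\om|)$, while $B_2(\om_0)=1$ and $|\om_0|\ls|\om|$.

(iii) Admissibility follows from (i) and Harnack's inequality. By (ii), $|z|\sim|\om|^2$ and $r\sim N\eta y/|z|$. For $\eta\ge|E|$ we have $\eta\ls y|\om|\ls y\sqrt\eta$, so $y\sim\sqrt\eta$. For $\eta\le|E|$ we use the monotonicity of $y$. This proves the statements on $r$. Those on $t$ follow from (i), (ii) and $t\le1+y^{-2}$; note that $t\ls1$ if $|\om|\le c_0$.
\end{proof}

With only four moments, the error in the local law splits into parts with different integrability. Below, $r_*$ is a large constant.

\begin{thm}\label{local}
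For $z\in\mathcal D$ with $r\ge r_*$, we have $\eta|m-m_c|\le Y_1+Y_2+Y_3+Y_4$, where the $Y_p\ge0$ are jointly measurable in $(z,X)$ and
\[
\|Y_1\|_1\ls\frac tN,\qquad\|Y_2\|_2\ls\frac{tr^{1/4}}N,\qquad\|Y_3\|_2\ls\frac{t\eta}{|\om|\sqrt N},\qquad\|Y_4\|_4\ls\frac{t\sqrt r}N .
\]
\end{thm}

To describe $\E m$, put $A=N^{-1}\Sigma(\Sigma-\om)^{-1}$, $\bq=\Sigma^{1/2}(\Sigma-\om)^{-1}\bu$, and
\[
\sL_j=\diag\Big(\E\frac{x_{ij}^2-1}{1+A_{ii}(x_{ij}^2-1)}+2A_{ii}\Big)_i,\qquad \sL=\frac1N\sum_j\sL_j,\qquad \bk_j=(A_{ii}\E x_{ij}^3)_i .
\]
Define the following holomorphic functions on $\Omega$:
\begin{align*}
\cC_0&=-\frac{D'}{2ND}-\Tr A'\sL,\qquad\qquad
\cC_1=\frac1\beta\big(\om\,\bq^T\bq\,\cC_0+\bq^TA\bq-D\,\bq^T\sL\bq\big),\\
\cC_2&=\cC_0+\frac D\om\Big(\sum_j(v_j^2-N^{-1})\Tr A\sL_j+2\sum_{l<j}v_jv_l\,\bk_j^TA\bk_l\Big).
\end{align*}
Let $\cC=\cC_1$ for $Q_1$ and $\cC=\cC_2$ for $Q_2$.

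\begin{thm}\label{expansion}
For $z\in\mathcal D$ with $r\ge r_*$,
\begin{equation}\label{eq:exp}
\eta\,\Big|\E m-m_c-\frac{\cC}{D}\Big|\ls\frac tN\Big(r^{-1/20}+\sqrt{r/N}\,\big\langle\sigma|\sigma-\om|^{-3}\big\rangle\Big).
\end{equation}
Moreover,
\begin{equation}\label{atom}
\E F(0)\ge F_c(0)-C/N .
\end{equation}
\end{thm}

\subsection{Convergence rate of the expected VESD}

Let $F^\eta(E)=\pi^{-1}\int\operatorname{arccot}((x-E)/\eta)\,dF(x)$. This is the imaginary part of a primitive of $m/\pi$. Since
\[
\one(s\le0)-\pi^{-1}\operatorname{arccot}s+\pi^{-1}s/(1+s^2)=O\big((1+s^2)^{-1}\big),
\]
we have
\begin{equation}\label{smooth}
|(F-F_c)(E)-(F^\eta-F_c^\eta)(E)|\ls\eta|m-m_c|+\eta\Im m_c .
\end{equation}
On $\mathcal D$ we also have
\begin{equation}\label{mass}
\eta\Im m_c\ls tr/N .
\end{equation}
Indeed, $\Im m_{2c}=y/|\om|^2$, $\Im m_{1c,\bu}=|\beta|^{-2}\bu^T(|\Im\beta|\Sigma+\eta)|\Sigma-\om|^{-2}\bu$, and $\eta\le y\ls|\Im\beta|$.

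\begin{lem}\label{integral}
Let $\om_*$ be admissible. On any vertical segment going up from $\om_*$ to height $O(1)$, we have $|\Im\int\cC\,d\om|\ls L_\Sigma t_*/N$. Also $|\cC|\ls1/N$ if $y\ge\eta_1$ and $|\om|\ls1$.
\end{lem}

\begin{proof}
All points of the segment are admissible. For scalar or matrix functions on a subsegment, set
\[
[k]=\sup\|k\|_{\rm tr}+\int\big(\|k'\|_{\rm tr}+y^{-1}\|\Im k\|_{\rm tr}\big)dy,\qquad
\{\varphi\}=\sup y\|\varphi\|+\sup_{y_1,y_2}\Big\|\int_{y_1}^{y_2}\Re\varphi\,dy\Big\| .
\]
Then $[k_1k_2]\ls[k_1][k_2]$. Integrating $\Tr(\Re k\Re\varphi)$ by parts gives
\begin{equation}\label{pairing}
\Big|\Im\int\Tr(k\varphi)\,d\om\Big|=\Big|\int\Tr(\Re k\Re\varphi-\Im k\Im\varphi)\,dy\Big|\ls[k]\{\varphi\}.
\end{equation}
By \eqref{Dprime} and $\Re D>0$, we have $\{D'/D\}\ls1$.

The Stieltjes transform $\varphi$ of a positive measure of mass $s$ satisfies $\{\varphi\}\ls s$. With $\zeta=x_{ij}^2-1$, the function
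\[
-\E\frac{\zeta}{1+\zeta A_{ii}}=A_{ii}\,\E\frac{\zeta^2}{1+\zeta A_{ii}}
\]
has nonnegative imaginary part on $\mathbb C_+$, and is $O(1/(Ny))$ as $\om=iy\to i\infty$. It is therefore the Stieltjes transform of a positive measure of mass $O(1/N)$. Hence $\{A\}+\{\sL_j\}\ls1/N$. This also gives the last claim of the lemma, because $|\bk_j|\ls\|A\|_\HS\le N^{-1/2}$ and $\sum_{l<j}|v_jv_l|\le N$. We record a further consequence of the same formula:
\begin{equation}\label{Lsmall}
\text{if }\Re A\ge0\text{ and }\|A\|\ls1/N,\text{ then }\|\sL_j\|\ls1/N .
\end{equation}

\emph{The part $|\om|\ge c_0$.} For real $\sigma$ and $p=1,2$ we have $[(\sigma-\om)^{-p}]\ls|\sigma-\om_*|^{-p}$. Together with $|\beta'|\le B_1$ and $|\Im\beta|=B_1y$, this gives
\[
[\om^{\pm1}]+[\beta^{-1}]+[D]+[A]+[A']\ls1,\qquad[\bq^T\bq]\ls\Lambda_\bu .
\]
Similarly, $\int|\bq^TA\bq|\,dy\ls\Lambda_\bu/N$. By \eqref{pairing}, only the terms containing $\bq^T\sL\bq$ and $\bk_j^TA\bk_l$ remain.

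If $\Sigma$ is diagonal, only the diagonal parts of $\bq\bq^T$ and $\bk_l\bk_j^T$ enter these terms. Working entry by entry, their norms $[\cdot]$ are $O(\Lambda_\bu)$ and $O(1/N)$.

In general, $|\Im\bq|=y|\bq'|$ and $|\bk_j'|+|\Im\bk_j|/y\ls\|A'\|_\HS$. Since $y+\Lambda^{-1/2}\ls|\sigma_i-\om|$ for all $i$, Cauchy--Schwarz gives
\[
\int|\bq'|\,dy\ls L_\Sigma\Big(\int(y+\Lambda^{-1/2})|\bq'|^2dy\Big)^{1/2}\ls L_\Sigma\sqrt{\Lambda_\bu},
\]
and likewise $\int\|A'\|_\HS\,dy\ls L_\Sigma N^{-1/2}$. So $[\bq\bq^T]\ls L_\Sigma\Lambda_\bu$ and $[\bk_l\bk_j^T]\ls L_\Sigma/N$. In both cases \eqref{pairing} gives the required bound.

\emph{The part $|\om|\le c_0$.} Here $\Sigma\ge\tau$, $NA=I+O(|\om|)$, $|\beta'|\sim1$, and \eqref{Lsmall} applies. Since $|D|\ls|\om|\sim|\beta|$,
\[
\cC_2=-\frac{D'}{2ND}+O(N^{-1}),\qquad \cC_1=\frac{\bq^T\bq}{N\beta}\Big(1-\frac{\om D'}{2D}\Big)+O(N^{-1}).
\]
The identity $D=\beta+\om\beta'$ yields
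\[
\frac1\beta\Big(1-\frac{\om D'}{2D}\Big)=\frac{D'}{2\beta'D}-\frac{\om\beta''}{2\beta\beta'} .
\]
The last term is bounded. The function $\bq^T\bq/\beta'$ is bounded and holomorphic for $|\om|\le2c_0$, and real for real $\om$, so $[\bq^T\bq/\beta']\ls1$. Now apply \eqref{pairing}.
\end{proof}

\begin{proof}[Proof of \eqref{boundE}]
For $E\in\cS\cup\{-1\}$, let $\eta(E)$ be the largest $\eta\le\eta_1$ with $r(E+i\eta)=r_*$. At this point the right side of \eqref{smooth} has expectation $O(t_*/N)$, by Theorem \ref{local} and \eqref{mass}.

Fix $E\in\cS$. Join $-1+i\eta(-1)$ to $E+i\eta(E)$ by two vertical segments and a horizontal segment at height $\eta_1$. Since $F(-1)=F_c(-1)=0$,
\[
\E F(E)-F_c(E)=\frac1\pi\Im\int(\E m-m_c)\,dz+O(t_*/N).
\]
Replacing $\E m-m_c$ by $\cC/D$ costs $O(t_*/N)$. On the horizontal segment this is immediate from \eqref{eq:exp}. On a vertical segment, $\int r^{-1/20}d\eta/\eta\ls1$ by Lemma \ref{geom}(iii). The second term in the bracket of \eqref{eq:exp} is $O(\eta^{1/4})$ where $|\om|\le c_0$. Elsewhere $r/N\ls\eta y$, so its integral against $d\eta/\eta$ is at most a constant times
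\[
\Big\langle\sigma\int_0^\infty\eta^{-1/2}\big(|\sigma-\om(E)|+\eta\big)^{-5/2}d\eta\Big\rangle\ls B_1(\om(E))\ls1 .
\]
The same holds above $-1$.

Next, $\int(\cC/D)\,dz=\int\cC\,d\om$. As $\Omega$ is simply connected, we may deform the path into two vertical segments in the $\om$-plane and a horizontal one at a height of at least $\eta_1$. Lemma \ref{integral} proves the bound for $E\in\cS$.

Finally, $F_c$ is continuous on $(0,\infty)$ and carried by $\cS\cup\{0\}$. Monotonicity of $\E F$ and \eqref{atom} extend the bound to all $E$.
\end{proof}

\subsection{Convergence rate of the VESD}

\begin{proof}[Proof of \eqref{boundP}]
We may assume that $s_0=\sqrt{t_*/N}$ is small. It suffices to bound the supremum over $\cS$. Indeed, monotonicity handles all gaps except $[0,E_-)$, where $E_-=\min\cS$. For this gap, \eqref{atom} gives $\E(F(E_-)-F(0))\le\E|F(E_-)-F_c(E_-)|+C/N$.

Consider the boxes $\mathsf B=I\times[|I|,2|I|]$, where $I$ is a dyadic subinterval of $[-\eta_1,0]$ or $[0,\eta_1]$ meeting $\cS\cup\{-1\}$. By Harnack's inequality, $t,r,y,|\om|$ vary by bounded factors on the $|I|/2$-neighborhood of $\mathsf B$, which lies in $\mathcal D$. Put $s=tr/N\ls1$.

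Above each $E\in\cS\cup\{-1\}$, keep the boxes from the top down to the first one with $s\le s_0$. All kept boxes have $s\gtrsim s_0$, and hence $r\gtrsim1/s_0$. By the mean value inequality, $|I|\sup_{\mathsf B}|m-m_c|\le\sum_pY_p(\mathsf B)$, where the $Y_p(\mathsf B)$ obey the bounds of Theorem \ref{local}. Using \eqref{smooth} in the lowest boxes and integrating as before, we get
\begin{equation}\label{chain}
\sup_{\cS}|F-F_c|\ls s_0+\sum_{p=1}^4\sup_E\sum_{\mathsf B\text{ above }E}Y_p(\mathsf B).
\end{equation}

We now count boxes. By Biane's result, the set $\{\om\in\mathbb C_+:|(\Sigma-\om)^{-1}\bu|^2\ge t\}$ is a hull of half-plane capacity $1/t$. The area of a hull is at most a constant times its capacity \cite{LLN}. Divide the $\om$-plane into Whitney squares, of side comparable to $y$. For a dyadic value of $t$, the squares containing the image of the center of a box with that value satisfy
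\begin{equation}\label{area}
\sum y^2/|\om|\ls1/t .
\end{equation}
For $t\ls1$ this follows from the local integrability of $1/|\om|$. For larger $t$ we have $|\om|\gtrsim1$ and use the area bound.

Admissible points in one square satisfy $|z-z'|\ls y|\om|$, by the MP equation and Cauchy--Schwarz if $|\om|\ge c_0$, and by $D=O(|\om|)$ otherwise. So a square accounts for $O(y|\om|/\eta)$ boxes of height $\eta$, and only heights $\eta\ls y|\om|$ occur. Since $\eta\sim r|\om|^2/(Ny)$, \eqref{area} shows that there are $O(1/s)$ boxes with given dyadic values of $t$ and $r$.

Each vertical line meets $O(1)$ boxes of such a class. Bounding the maximum over a class by the corresponding $\ell^p$ sum gives
\[
\E\max Y_1\ls\frac{t}{Ns},\qquad \E\max Y_2\ls\sqrt{t/N}\,r^{-1/4},\qquad \E\max Y_4\ls\sqrt{t/N}\,s^{1/4}.
\]
Each of these sums to $O(s_0)$ over the dyadic values $t\ls t_*$ and $s_0\ls s\ls1$.

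It remains to treat $Y_3$. For the boxes of height $\eta$ with $|\om|\le c_0$,
\[
\sum\|Y_3(\mathsf B)\|_2^2\ls\sum\frac{\eta^2}{N|z|}\ls\frac{\eta\log(2\eta_1/\eta)}N ,
\]
and the square roots sum to $O(N^{-1/2})$ over dyadic $\eta$. For the other boxes, fix a dyadic $t$. The count above gives $\sum_{\mathsf B}\eta^2\ls1/t$. Put $Y^*(\mathsf B)=\sum_{l\ge0}\max Y_3(\mathsf B')$, the maximum being over the at most $2^l$ boxes of this kind lying $l$ generations below $\mathsf B$. Then $\|Y^*(\mathsf B)\|_2\ls t\eta/\sqrt N$. The contribution to \eqref{chain} is at most a constant times $\max_{\mathsf B}Y^*(\mathsf B)$, whose expectation is $O(\sqrt{t/N})$. Summing over $t$ completes the proof.
\end{proof}

\section{Proof of Theorems \ref{local} and \ref{expansion}}\label{s:exp}

We interpolate between the deterministic equivalent and the resolvent. Along the interpolation, $m$ is almost a martingale. We compute its drift in Section \ref{s:drift}, after subtracting a multiple of the trace chosen to cancel the linear feedback. This is done for a stopped process, and Section \ref{s:unstop} removes the stopping.

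\subsection{The interpolation}

A \emph{triple} $(K,\gamma,k)$ consists of a complex symmetric $M\times M$ matrix $K$, a number $\gamma>0$ with $-\Im K\ge\gamma$, and an integer $0\le k\le N$. Put
\[
R_k(K)=\Big(K+\sum_{j\le k}\bx_j\bx_j^T\Big)^{-1},\qquad P_k(K)=(K+k\beta_k(K))^{-1},\qquad \beta_k(K)=\frac1{1+\Tr P_k(K)}\in\mathbb C_- .
\]
The last equation has a unique solution, holomorphic in $K$. Indeed, the map $\beta\mapsto(1+\Tr(K+k\beta)^{-1})^{-1}$ is bounded and sends $\overline{\mathbb C_-}$ into $\mathbb C_-$, so its second iterate has relatively compact range in $\mathbb C_-$.

Fix a triple. Let $\beta=\beta_k(K)$, $P=P_k(K)$, $A=\beta P$ and $\rho=|\Im\beta|/|\beta|$; thus $\Tr A=1-\beta$. For $0\le j\le k$ define
\[
K_j=K+(k-j)\beta,\quad \gamma_j=\gamma+(k-j)|\Im\beta|,\quad n_j=\frac{\gamma_j}{|\Im\beta|},\quad r_j=n_j\rho^2,\quad \ep_j=\frac{|\beta|}{\gamma_j}.
\]
Each $(K_j,\gamma_j,j)$ is a triple with the same $\beta$ and $P$. We always assume $r_k\ge r_\circ$, a large constant. We use the following relations without comment:
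\[
n_{j-1}=n_j+1,\qquad n_j\ge r_j,\qquad \ep_j=\rho/r_j=(n_jr_j)^{-1/2},\qquad \rho\ep_j=1/n_j .
\]
Let $R_j=R_j(K_j)$, so that $R_0=P$, and let $\delta_j=\Tr(\beta R_j-A)$. The inequality $\gamma_0P^*P\le\Im P$ gives $\|A\|_\HS^2\le1/n_0$. With $\alpha=\Tr A^2$ and $D_j=1-j\alpha$, it follows that
\begin{equation}\label{Dj}
n_j|\alpha|\le n_j/n_0\le|D_j|,\qquad |D_l|\ep_l\le|D_j|\ep_j\quad(l\le j).
\end{equation}
The weights $p_i=\Im P_{ii}/\Im\Tr P$ sum to one and satisfy $p_i\le1/r_0$.

Take $\bh\in\mathbb R^M$ and $\bv\in\mathbb R^k$, one of which is zero, and define
\[
\bh_j=\bh+\sum_{l\le j}v_l\bx_l,\qquad\bb_j=R_j\bh_j,\qquad U_j=\bh_j^TR_j\bh_j+(1-\beta)\sum_{l>j}v_l^2 .
\]
By homogeneity we normalize $\Im U_0=|\Im\beta|$ until Section \ref{s:unstop}. Then $|\bv|\le1$ and $|\bb_j|^2\le\Im U_j/\gamma_j$. With $\nu_j=v_j^2+1/n_j$, we have $\sum_{l\le j}\nu_lr_l^{-p}\ls r_j^{-p}$ for each fixed $p>0$.

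When discussing step $j$ we drop the index $j$, and write $\Delta$ for the increment from time $j-1$ to time $j$. Put
\[
S=\beta R_{j-1}(K_j),\quad J=|\beta|\Im R_{j-1}(K_j),\quad \ba=(1+S)\bb_{j-1},\quad \ell=\bx^T\ba-v,\quad f=\frac1{\beta+\bx^TS\bx}.
\]
We always have
\begin{equation}\label{ward}
\|S\|,\|J\|\le\ep,\qquad S^*S\le\ep J,\qquad |f|\le1/\bx^TJ\bx,\qquad|f||S\bx|^2\le\ep .
\end{equation}
Since $\beta R_{j-1}=S(1+S)^{-1}$, the rank-one inversion formula gives
\begin{equation}\label{incr}
\begin{gathered}
\beta\Delta R=S\big[(1+S)^{-1}-f\bx\bx^T\big]S,\qquad \Delta\bb=S\big[(1+S)^{-1}\ba-f\ell\bx\big],\\
\Delta U=\beta\big[v^2+\ba^T(1+S)^{-1}\ba-f\ell^2\big].
\end{gathered}
\end{equation}

Fix $\kappa=1/100$. Let $\mathsf d_j=|\delta_j|+(\sum_i|(\beta R_j-A)_{ii}|^2)^{1/2}$, and call time $j$ \emph{good} if $\mathsf d_j\le2\ep_jr_j^\kappa$. If time $j-1$ is good, then $\tilde\delta=\Tr(S-A)$ and $\bd=(S_{ii})_i$ satisfy
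\begin{equation}\label{good}
\begin{gathered}
\tilde\delta=\delta_{j-1}+\Tr S^2+O(\ep/n)=O(\ep r^\kappa),\qquad \Tr J=\rho+O(\ep r^\kappa),\\
\|S\|_\HS^2\le2/n,\qquad|\bd|\ls n_0^{-1/2}+\ep r^\kappa .
\end{gathered}
\end{equation}

\subsection{A priori estimates}

Write $f=(1+\tilde\delta+Z)^{-1}$, where $Z=Z_o+\sum_iZ_i$, $Z_o=\sum_{i\ne l}S_{il}x_ix_l$ and $Z_i=S_{ii}(x_i^2-1)$. Define
\[
\hat f=f\one(|f|\le32/\rho),\qquad \hat g=\hat f-1+\tilde\delta+Z,\qquad g(w)=\frac{w^2}{1+w},
\]
\[
\sL(S)=\diag\Big(\E\frac{x_i^2-1}{1+Z_i}+2S_{ii}\Big)_i,\qquad \bl(S)=\Big(\E\frac{x_i}{1+Z_i}\Big)_i .
\]
Here and in the next lemma, expectations are over $\bx=\bx_j$ only. Set $\sL_j=\sL(A)$ and $\bk_j=(A_{ii}\E x_i^3)_i$, as in Section \ref{s:main}.

Taking the imaginary part of $(1+Z_i)|\beta|/\beta$ shows that $|1+Z_i|\ge(\rho+J_{ii}x_i^2)/2$. Since $|S_{ii}|^2\le\ep J_{ii}$, this gives
\begin{equation}\label{gbounds}
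\E|g(Z_i)|\ls|S_{ii}|^2/\rho,\qquad \E|x_ig(Z_i)|\ls r^{-1/2}|S_{ii}|,\qquad \E x_i^2|g(Z_i)|\ls\ep .
\end{equation}
The same bounds hold with $A$ in place of $S$. The next three results are proved in the appendix.

\begin{lem}\label{step}
Suppose time $j-1$ is good. Let $\ell=\bx^T\ba-v$ with arbitrary $\ba\in\mathbb C^M$ and $v\in\mathbb R$.

(i) The event $\{\hat f\ne f\}$ has probability $O(n^{-1}e^{-cr})$. Its conditional probability given any one coordinate of $\bx$ is $O(e^{-cr})$.

(ii) $\E|\ell^2\hat g|\ls\ep\|\ell\|_2^2$. If an event $\mathcal N$ has conditional probability at most $\theta$ given any one coordinate, then $\E|\ell^2\hat g|\one(|Z|>1/2)\one_{\mathcal N}\ls\ep\|\ell\|_2^2(r^{-1/10}+\sqrt\theta)$.

(iii) We have
\begin{align*}
\E\hat f&=1-\tilde\delta+2\Tr S^2-\Tr S\sL(S)+O(\ep r^{-1/20}),\\
\Cov(\bx^TS^2\bx,\hat f)&=\Tr S^2(\sL(S)-2S)+O(\ep r^{-1/20}/n),\\
\Cov(\ell^2,\hat f)&=\ba^T(\sL(S)-2S)\ba-2v\,\ba^T\bl(S)+O\big(\|\ell\|_2^2(\ep r^{-1/20}+|\bd|n^{-1/2})\big).
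\end{align*}
\end{lem}

\begin{prop}\label{aver}
With probability at least $1-C\exp(-cr_k^\kappa)$, we have $\mathsf d_j\le\ep_jr_j^\kappa$ for all $j\le k$.
\end{prop}

Let $\one_j$ indicate that the times $0,\dots,j-1$ are good and that $\hat f=f$ at all steps before $j$. Define $\hat U_j,\hat\delta_j,\hat\bb_j$ by using $\hat f$ in \eqref{incr} and multiplying the $j$th increments by $\one_j$. They agree with $U_j,\delta_j,\bb_j$ when $\one_{j+1}=1$. By the last two results,
\begin{equation}\label{stop}
\P(\one_{j+1}=0)\ls\exp(-cr_j^\kappa).
\end{equation}
Let $\mathcal A=\{\one_{k+1}=1\}$ and $\xi_j=(\hat U_j-U_0)/\Im U_0$. We write $\E_j$ for expectation over $\bx_j$.

\begin{prop}\label{aniso}
(i) $\xi_j=\xi_j'+\xi_j''$, where $\|\xi_j'\|_2^2+\|\xi_j''\|_1\ls1/r_j$.

(ii) At step $j$ we have $\one_j\ba=\one_j(\bb_0+\mathbf g+\mathbf g')$, where $\|g_i\|_4^2\ls p_i/n$ and $\E|\mathbf g'|^2\ls n^{-1}r^{-1/2}$. Moreover,
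\[
\E\one_j\ba=\bb_0-\sum_{l<j}v_l\,\E[\one_lS_l]\,\bk_l+O(n^{-1/2}r^{\kappa-1}).
\]

(iii) $\xi_k'$ is the sum of a variable of $L^4$ norm $O(r_k^{-1/2})$ and one of $L^2$ norm $O(r_0^{-1/2}+r_k^{-3/4})$.

(iv) Let $\mathcal A'$ be the event $\mathcal A$ for any triple with the same $k$ and a comparable $r_k$. Then $\E(1+|\xi_k|)\one_{(\mathcal A')^c}\ls r_k^{-11/10}$.
\end{prop}

We record some consequences. For $\bv=0$, we have
\[
\one_j|\bh^T(S-A)\bh|\ls|\beta|\Im(\bh^TP\bh)\,(|\xi_{j-1}|+1/r).
\]
Part (i) therefore gives $\|\E\one_jS-A\|\ls\ep_0r^{-1/2}$. Taking $\bh$ along a coordinate axis, the variables $e_i=\one_j|S_{ii}-A_{ii}|\le2\ep$ and $\chi_i=1\wedge(e_i/(\rho p_i))$ satisfy
\begin{equation}\label{entry}
\E e_i\ls\rho p_ir^{-1/2},\qquad\|\chi_i\|_2\ls r^{-1/2},\qquad\|e_i\|_{4/3}\ls\ep(p_i\sqrt r+p_i^{3/4}).
\end{equation}
For the last bound, interpolate the part coming from $\xi''$ between $L^1$ and $L^\infty$.

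We write $O_1(s)$ for a variable $Y$ with $\E\one_j|Y|\ls s$. Put $\psi_j=j\,\bb_0^T\bb_0+\sum_{l\le j}v_l^2$, so that $|\psi_j|\le1$ and $|\Delta\psi|\le\nu$.

\begin{lem}\label{deriv}
For deterministic symmetric $\Gamma$ with $\|\Gamma\|\le1$,
\begin{align*}
\Tr S^2\Gamma&=D_j^{-1}\Tr A^2\Gamma+O_1(r^{-1/4}/n),\\
\ba^T\Gamma\ba-\psi_{j-1}\Tr S^2\Gamma&=\bb_0^T\Gamma\bb_0+O_1(r^{-1/4}/n),\\
\Tr S^3-(\Tr S^2)^2&=(\Tr A^3-\alpha^2)/(D_j^2D_{j-1})+O_1(\ep r^{-1/4}/n),\\
\ba^TS\ba-\psi_{j-1}\Tr S^3&=(\bb_0^TA\bb_0-\psi_{j-1}\alpha^2)/(D_jD_{j-1})+O_1(\ep r^{-1/4}/n).
\end{align*}
\end{lem}

\begin{proof}
Put $l=j-1$. For $|w|<\gamma_l$, let $R(w),P(w),\beta(w)$ be the quantities $R_l,P_l,\beta_l$ at $K_l+w\Gamma$. The functions
\[
\varphi(w)=\bh_l^TR(w)\bh_l,\qquad\varphi_0(w)=\bh^TP(w)\bh+(1-\beta(w))\sum_{i\le l}v_i^2
\]
are holomorphic with nonnegative imaginary parts. By the Schwarz lemma, $\one_j|\varphi-\varphi_0|\ls|\Im\beta|(1+|\xi_l|)$ on the circle $|w|=\gamma_l/2$.

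On this circle, the triple $(K_l+w\Gamma,\gamma_l/2,l)$ has parameter comparable to $r$, by Harnack's inequality. By Proposition \ref{aniso}(i) and \eqref{stop} for this triple, $|\varphi-\varphi_0|\le r^{-1/4}|\Im\beta|$ with probability $1-O(r^{-1/4})$. Hence $\varphi-\varphi_0=O_1(r^{-1/4}|\Im\beta|)$. Similarly, Proposition \ref{aver} gives $\Tr R(w)-\Tr P(w)=O_1(r^\kappa/\gamma_l)$. Cauchy's formula transfers these bounds to the first two derivatives at $0$.

The random derivatives are $-\bb_l^T\Gamma\bb_l$ and $-\Tr R_l^2\Gamma$, and, for $\Gamma=I$, $2\bb_l^TR_l\bb_l$ and $2\Tr R_l^3$. Differentiating $\Tr P(w)=1/\beta(w)-1$ at $0$ gives
\[
\dot\beta=D_l^{-1}\Tr A^2\Gamma,\qquad\dot\varphi_0=-\bb_0^T\Gamma\bb_0-\psi_l\dot\beta ,
\]
and, for $\Gamma=I$,
\[
\beta\ddot\beta=-2(\Tr A^3-\alpha^2)/D_l^3,\qquad\ddot\varphi_0=2\bb_0^TP\bb_0/D_l^2-\psi_l\ddot\beta .
\]
This proves the four formulas with $\beta R_l,\bb_l,D_l$ in place of $S,\ba,D_j$. The replacements have relative cost $O(\ep)$. They are harmless, since the terms have size $O_1(1/n)$ in the first two lines and $O_1(\ep/n)$ in the last two.
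\end{proof}

\subsection{The drift}\label{s:drift}

Let $k=N$ and $\Theta_j=\sqrt{r_j}\sum_ip_i^{3/2}$. Then $\sqrt{r_j/n_0}\ls\Theta_j\le1$. Put $\mathcal E_j=\ep_j(r_j^{-1/20}+\Theta_j)$ and $\Xi=\delta_{j-1}-\Tr S^2+\Tr S\sL(S)$. When $\one_j=1$ we have $|\Xi|\ls\ep r^\kappa$. By \eqref{incr}, \eqref{good} and Lemma \ref{step}(iii),
\begin{equation}\label{drifts}
\begin{split}
\E_j\Delta\hat\delta&=\Xi\Tr S^2+\Tr S^2(S-\sL(S))+O_1(\ep r^{-1/20}/n),\\
\beta^{-1}\E_j\Delta\hat U&=\Xi\,(v^2+\ba^T\ba)+\ba^T(S-\sL(S))\ba+2v\,\ba^T\bl(S)+O_1(\nu\mathcal E).
\end{split}
\end{equation}

We first replace $S$ by $A$ inside $\sL$ and $\bl$. Let $Z_i^0=A_{ii}(x_i^2-1)$. If $\chi_i\le1/4$, then $|Z_i-Z_i^0|\le\chi_i\min(|Z_i^0|,2|1+Z_i^0|)$. So in all cases with $\one_j=1$,
\[
|g(Z_i)-g(Z_i^0)|\ls\chi_i(|g(Z_i)|+|g(Z_i^0)|),\qquad e_i\le\chi_i(|S_{ii}|+|A_{ii}|).
\]
Note the identities
\begin{gather*}
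\sL(S)_{ii}=\E_j(x_i^2-1)g(Z_i)-(\E x_i^4-3)S_{ii},\qquad S_{ii}\sL(S)_{ii}=2S_{ii}^2-\E_jg(Z_i),\\
\lambda_i(S)=\E_jx_ig(Z_i)-S_{ii}\E x_i^3 .
\end{gather*}
By \eqref{gbounds}, replacing $S$ by $A$ changes these three quantities by at most a constant times
\[
\ep\chi_i,\qquad\chi_i(|S_{ii}|^2+|A_{ii}|^2)/\rho,\qquad e_i+r^{-1/2}\chi_i(|S_{ii}|+|A_{ii}|),
\]
respectively. We have $|S_{ii}|^2+|A_{ii}|^2+|(S^2)_{ii}|\ls\ep(\rho p_i+e_i)$. By \eqref{entry} and Proposition \ref{aniso}(ii),
\[
\sum_i\chi_i(\rho p_i+e_i)=O_1(\rho r^{-1/2}),\qquad\sum_i\chi_i|a_i|^2=O_1(r^{-1/2}/n).
\]
If $\bv\ne0$, then $\bb_0=0$, and since $\sum e_i^2\ls\ep^2r^{2\kappa}$,
\[
\E\sum_i|a_i|e_i\le\sum_i\|g_i\|_4\|e_i\|_{4/3}+C\ep r^\kappa\,\E|\mathbf g'|\ls n^{-1/2}\mathcal E .
\]
As $|v|n^{-1/2}\le\nu$, we may replace $\sL(S)$, $\Tr S\sL(S)$ and $\bl(S)$ in \eqref{drifts} by $\sL_j$, $\Tr A\sL_j$ and $\bl(A)$.

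Further, $\bl(A)=-\bk_j+O(n_0^{-1/2}r^{-1/2})$ and $\sum|v_l|\le\sqrt{n_0}$. So Proposition \ref{aniso}(ii) and the bound on $\E\one_lS_l-A$ give
\[
v_j\,\E\one_j\ba^T\bl(A)=\sum_{l<j}v_jv_l\,\bk_j^TA\bk_l+O(\nu\mathcal E).
\]

Now apply Lemma \ref{deriv}, noting that $\|\sL_j\|\ls\ep$. The event $\one_j=0$ is negligible by \eqref{stop}, because $|\hat\delta_{j-1}|\ls\ep r^\kappa$ always. Also $\Delta\psi\,\E_j\Delta\hat\delta=O(\nu\ep r^\kappa/n)$. In each of the following two combinations, the terms linear in $\delta_{j-1}$ cancel:
\begin{align*}
\E\Delta(D\hat\delta)&=\frac{\Tr A^3-\alpha^2}{D_jD_{j-1}}-\Tr(A^2-\alpha A)\sL_j+O\big(|D_j|\ep r^{-1/20}/n\big),\\
\E\Delta\Big(\frac{\hat U}\beta-\psi\hat\delta\Big)&=\Delta\psi\Big(\Tr A\sL_j-\frac\alpha{D_j}\Big)+\frac{\bb_0^TA\bb_0-\psi_{j-1}\alpha^2}{D_jD_{j-1}}-\bb_0^T\sL_j\bb_0\\
&\qquad+2\sum_{l<j}v_jv_l\,\bk_j^TA\bk_l+O(\nu\mathcal E).
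\end{align*}
Sum over $j$, using \eqref{Dj}, $\sum_j(D_jD_{j-1})^{-1}=N/D_N$, and the telescoping of $\psi_j/D_j$. With $\sL=N^{-1}\sum_j\sL_j$, we obtain
\begin{equation}\label{total}
\begin{split}
\E\hat\delta_N&=\frac{N(\Tr A^3-\alpha^2)}{D_N^2}-\frac N{D_N}\Tr(A^2-\alpha A)\sL+O(\mathcal E_N),\\
\frac{\E\hat U_N-U_0}\beta&=\psi_N\Big(\E\hat\delta_N-\frac\alpha{D_N}\Big)+\frac{N\bb_0^TA\bb_0}{D_N}-N\bb_0^T\sL\bb_0\\
&\qquad+\sum_j(\psi_j-\psi_{j-1})\Tr A\sL_j+2\sum_{l<j}v_jv_l\,\bk_j^TA\bk_l+O(\mathcal E_N).
\end{split}
\end{equation}

\subsection{Completion of the proofs}\label{s:unstop}

Take $K=-zN\Sigma^{-1}$, $\gamma=\tau N\eta$ and $k=N$. Then $\beta$, $A$, $D_N=D$ and $r_N=r(z)$ are the quantities of Section \ref{s:main}.
\begin{itemize}
\item For $Q_1$, take $\bh=\sqrt N\Sigma^{-1/2}\bu$ and $\bv=0$. Then $U_N=m$, $U_0=m_c$ and $\bb_0=\bq/(\beta\sqrt N)$.
\item For $Q_2$, take $\bh=0$. Then $U_N=1+zm$ and $U_0=1+zm_c$.
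\end{itemize}
Define $\hat m$ from $\hat U_N$ by the same relations. On $\mathcal D$, by \eqref{mass} and $|\beta|^2\sim|z|$,
\begin{equation}\label{hatm}
\eta|\hat m-m_c|\ls(tr/N)\,|\xi_N| .
\end{equation}
We have $N(A^2-\alpha A)=\om A'+DA$ and $\Tr AA'=-D'/(2N)$. So the main part of $\E\hat\delta_N-\alpha/D$ is $\om\cC_0/D-\Tr A\sL$. Undoing the normalization of $U_0$, \eqref{total} becomes
\begin{equation}\label{hatexp}
\eta\,|\E\hat m-m_c-\cC/D|\ls(t/N)(r^{-1/20}+\Theta_N).
\end{equation}
The computation behind \eqref{mass} gives $p_i\ls N^{-1}(\Sigma|\Sigma-\om|^{-2})_{ii}$. By Jensen's inequality, $\Theta_N\ls\sqrt{r/N}\langle\sigma|\sigma-\om|^{-3}\rangle$.

We next show that
\begin{equation}\label{unstop}
\eta\,\E|m-\hat m|\ls tr^{-1/10}/N .
\end{equation}
Let $z_l=E+i2^l\eta$, for those $l\ge0$ with $z_l\in\mathcal D$. Let $\mathcal A_l$ and $\xi^{(l)}$ be the corresponding $\mathcal A$ and $\xi_N$. If $r_*$ is large, then all $r(z_l)\ge r_\circ$. On $\mathcal A_0$ we have $m=\hat m$.

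Every Stieltjes transform satisfies $\eta|m(z)-m(z_l)|\le\Im z_l\,\Im m(z_l)$, because $|m'|\le\Im m/\eta$ and $\eta\Im m$ increases in $\eta$. Hence on $\mathcal A_l$,
\[
\eta|m(z)-m_c(z)|\ls t(z)\,r(z_l)(1+|\xi^{(l)}|)/N .
\]
Decompose $\mathcal A_0^c$ according to the first $l$ for which $\mathcal A_l$ occurs. The probability that there is none is $O(\exp(-cN^\kappa))$, and $\eta|m-m_c|\le2$ always. Proposition \ref{aniso}(iv), with $\mathcal A'=\mathcal A_{l-1}$, and Lemma \ref{geom}(iii) give
\[
\eta\,\E|m-m_c|\one_{\mathcal A_0^c}\ls\frac tN\sum_lr(z_l)^{-1/10}\ls\frac tNr^{-1/10}.
\]
The same bound holds for $\hat m$, by \eqref{hatm} and Proposition \ref{aniso}(iv). This proves \eqref{unstop}, and with it \eqref{eq:exp}. Theorem \ref{local} follows from \eqref{hatm}, \eqref{unstop} and Proposition \ref{aniso}(i),(iii), since $r_0\ge N\rho^2\sim Ny^2/|\om|^2$.

It remains to prove \eqref{atom}. The law $F_c$ has an atom only for $Q_1$ with $M>N$, or for $Q_2$ with $M<N$. Consider the first case, and let $z=i\eta\to0$. Then $\om$ tends to the negative zero $\om_0$ of $\beta$. At $\om_0$ we have $B_1\sim1$, $|\sigma_i-\om_0|\gtrsim1$, and $D=1-B_2=|\om_0|B_1$ by \eqref{ids}.

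Thus $t\ls1$ and $r\to\tau N|\om_0|$. Since $|\beta|=\eta/|\om|$, \eqref{Lsmall} gives $\eta|\cC_1/D|\ls1/N$ for small $\eta$. For $Q_1$, the bounds \eqref{mass}, \eqref{hatm} and \eqref{hatexp} used only $B_1\sim1$, so they remain valid. If $\tau N|\om_0|\le r_\circ$, then $F_c(0)=\lim\eta\Im m_c\ls1/N$. Otherwise, by Proposition \ref{aniso}(iv),
\[
\E\,\eta\Im m\ge\E\,\eta\Im\hat m\,\one_{\mathcal A}\ge\eta\Im m_c-C/N ,
\]
and we let $\eta\to0$.

In the second case, $F(0)$ is the squared length of the projection of $\bv$ onto $\ker X$, and $F_c(0)=1-M/N$. Apply the first case to $\sqrt{N/M}\,X^T$ with identity population. \qed

\appendix
\section{Supplementary proofs}

We use two standard consequences of the fourth moment bound. First, $\|\bx^TT\bx-\Tr T\|_2\ls\|T\|_\HS$. Second, multilinear polynomials in $\bx$ of degree at most three have comparable $L^4$ and $L^2$ norms.

\subsection{Proof of Lemma \ref{step}}

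Normalize $\|\ell\|_2=1$, and put $\vartheta=r^{-1/10}$. Let $\cL_i=\{|Z_i|>\vartheta\}$, and let $\mathsf n$ be the number of these events that occur. Set $Z'=\sum_iZ_i\one_{\cL_i^c}$ and $\zeta=\tilde\delta+Z_o+Z'$. Then
\[
\P(\cL_i)\ls|S_{ii}|^2/\vartheta^2,\qquad|\E Z'|\ls|\bd|^2/\vartheta,\qquad\|Z'\|_2\ls|\bd|,\qquad\|Z'\|_4^4\ls\vartheta^2/n .
\]
By Bennett's inequality, all moments of $Z'$ are bounded, and $\mathcal B=\{|Z'|>C\vartheta\}$ has probability $O(n^{-10})$ for a suitable $C$.

\emph{Part (i).} We use the small ball inequality of \cite[Section 2]{RV}: if $\mathbf w$ has independent, centered, bounded coordinates of variance one, then for any real matrix $T$ and vector $\mathbf y$,
\[
\P\big(|T\mathbf w-\mathbf y|<\|T\|_\HS/2\big)\le2\exp(-c\|T\|_\HS^2/\|T\|^2).
\]
Choose a constant $C_1$ such that each event $\{|x_l|\le C_1\}$ has probability at least $3/4$, and $x_l$ has conditional variance at least $1/2$ on it. Condition on $I=\{l\ne i:|x_l|\le C_1\}$ and on the coordinates outside $I$. By Hoeffding's inequality, $\sum_{l\in I}J_{ll}\ge\rho/4$ with probability $1-e^{-cr}$. The small ball inequality for $J^{1/2}\bx$ then gives $\P(\bx^TJ\bx<\rho/32\mid x_i)\ls e^{-cr}$. By \eqref{ward}, this proves the conditional bound.

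If $\hat f\ne f$, then $|Z|>1/2$, so one of the events $\cL_i$, $\mathcal B$, $\{|Z_o|>1/4\}$ occurs. The last has probability $O(n^{-2})$. Hence $\P(\hat f\ne f)\ls e^{-cr}/(n\vartheta^2)+\min(n^{-2},e^{-cr})$, which proves (i).

\emph{Two moment bounds.} Expand $\ell(Z'-\E Z')$. The terms with two equal indices have total mean $O(|\bd|)$ and total variance $O(\sum|a_i|^2\vartheta|S_{ii}|)$. The others have $L^2$ norm $O(|\bd|)$. Next, $\ell Z_o$ is the sum of a multilinear polynomial of $L^4$ norm $O(n^{-1/2})$ and of $2\sum_{i\ne l}a_iS_{il}(x_i^2-1)x_l$, which has $L^2$ norm $O(\ep)$. Therefore, for any variable $0\le Y\le1$,
\begin{equation}\label{twomom}
\E|\ell Z'|^2\ls|\bd|^2+\vartheta\ep,\qquad\E|\ell Z_o|^2Y\ls\|Y\|_2/n+\ep^2 .
\end{equation}

\emph{The main approximation.} We claim that
\begin{equation}\label{approx}
\mathcal R:=\hat g-\zeta^2-\sum_i\one_{\cL_i}g(Z_i)\quad\text{satisfies}\quad\E|\ell|^2\big(|\mathcal R|+|\zeta|^2\one(|Z|>1/2)\big)\ls\vartheta\ep .
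\end{equation}
If $\mathsf n=0$, then $\zeta=\tilde\delta+Z$, and the bracket is at most a constant times
\[
|\tilde\delta|^3+\vartheta|Z'|^2+\rho^{-1}|Z_o|^2(1\wedge|Z_o|)+\rho^{-1}|\zeta|^2\one_{\mathcal B}.
\]
This contributes $O(\vartheta\ep)$ by \eqref{twomom} and H\"older's inequality.

If $\mathsf n\ge1$, then
\[
\mathcal R=\zeta-\zeta^2+(\mathsf n-1)(1-\hat f)+\sum_i\one_{\cL_i}\big(\hat f-(1+Z_i)^{-1}\big).
\]
So the bracket is at most $\sum_i\one_{\cL_i}(V+V_i)$, where
\[
V=|\zeta|+2|\zeta|^2+\one(\mathsf n\ge2),\qquad V_i=|\hat f|\one(\mathsf n\ge2)+|\hat f-(1+Z_i)^{-1}| .
\]
Condition on a value of $x_i$ in $\cL_i$, and let $\|\cdot\|_{(i)}$ be the conditional $L^2$ norm. With $s_i=|S\mathbf e_i|\le\ep$, we have $s_ix_i^2>\vartheta$, and
\[
\|\ell^2\|_{(i)}\ls1+|a_i|^2x_i^2,\qquad\|V\|_{(i)}\ls n^{-1/2}\vartheta^{-1}+s_i|x_i|+s_i^2x_i^2\ls r^{-1/2}\vartheta^{-2}s_ix_i^2 .
\]
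Thus $V$ contributes at most $Cr^{-1/2}\vartheta^{-2}\sum_i(s_i^2/\vartheta+|a_i|^2s_i)\ls\vartheta\ep$.

For $V_i$, let $\bx'$ be $\bx$ with its $i$th coordinate set to zero. Then $J_{ii}x_i^2|\hat f|\le2+2|\hat f|\bx'^TJ\bx'$, whose conditional $L^2$ norm is bounded. Consequently
\begin{equation}\label{cond}
\|\ell^2\hat f\|_{(i)}+\|\ell^2/(1+Z_i)\|_{(i)}\ls\theta_i:=\frac1\rho+\frac{|a_i|^2}{J_{ii}},\qquad\sum_i|S_{ii}|^2\theta_i\ls\ep .
\end{equation}
Moreover,
\[
|\hat f-(1+Z_i)^{-1}|\le\frac{|\hat f||\tilde\delta+Z-Z_i|+\one(\hat f\ne f)}{|1+Z_i|},
\]
and $\|\tilde\delta+Z-Z_i\|_{(i)}\ls n^{-1/2}+|x_i|\sqrt{\ep J_{ii}}\ls r^{-1/2}|1+Z_i|$. By Cauchy--Schwarz and (i), the $V_i$ contribute at most $Cr^{-1/2}\vartheta^{-1}\sum_i\P(\cL_i)\theta_i\ls\vartheta\ep$. This proves \eqref{approx}.

\emph{Part (ii).} The first bound follows from \eqref{approx}, \eqref{twomom} and \eqref{gbounds}. For the second, use \eqref{approx} and note that \eqref{cond} gives $\E|\ell^2g(Z_i)|\one_{\cL_i\cap\mathcal N}\ls\sqrt\theta\,|S_{ii}|^2\theta_i$.

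\emph{Part (iii).} Rewrite the definition of $\mathcal R$ as
\[
\hat f=1-\tilde\delta-Z_o+\sum_i\Big(\frac1{1+Z_i}-1\Big)+Z_o^2+\mathcal R'+\mathcal R,\qquad\mathcal R'=\zeta^2-Z_o^2-\sum_i\one_{\cL_i^c}g(Z_i).
\]
The terms before $Z_o^2$, together with $\E Z_o^2=2\Tr S^2-2\sum S_{ii}^2$, give the stated main terms. The contribution of $\mathcal R$ is controlled by \eqref{approx}, applied to $\ell$, to the constant $1$, and to each $(S\bx)_i$.

For the first formula, $\E Z_oZ'=0$, and $|g(Z_i)-Z_i^2|\le2\vartheta|Z_i|^2$ on $\cL_i^c$. So $\E\mathcal R'=O(\vartheta\ep)$.

For the second, $|\Cov(\bx^TS^2\bx,\zeta^2)|\ls\|S^2\|_\HS\|\zeta^2\|_2\ls\vartheta\ep/n$. The covariance with $\sum\one_{\cL_i^c}g(Z_i)$ is $O(\vartheta\ep\sum|(S^2)_{ii}|)=O(\vartheta\ep/n)$.

For the third, \eqref{twomom} and Cauchy--Schwarz give $\E(1+|\ell|^2)|\mathcal R'|\ls|\bd|n^{-1/2}+\ep\sqrt\vartheta$. Finally, let $S_o$ be the off-diagonal part of $S$. Up to terms orthogonal to all functions of two coordinates, $Z_o^2$ equals
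\[
4\sum_{i\ne l}(S_o^2)_{il}x_ix_l+2\sum_{i\ne l}S_{il}^2x_i^2x_l^2 .
\]
This has standard deviation $O(\ep n^{-1/2})$, so $\Cov(\ell^2,Z_o^2)=O(\ep n^{-1/2})$. \qed

\subsection{Proof of Proposition \ref{aver}}

\emph{One step.} Suppose that time $j-1$ is good and that
\begin{equation}\label{hyp}
|\Tr S^2-\alpha/D_j|\ls r^{\kappa-1/2}/n .
\end{equation}
Put $D_*=1-n_0\alpha=D_j-n_j\alpha$, so that $|D_*|\le2|D_j|$. Let $\mathsf e_j=|D_*/D_j|^{1/2}+n_j/n_0+r_j^{-1/5}$.

Since $\Im(K_j-n\beta)\le0$, the Herglotz representation gives a positive matrix measure $\varrho$ of total mass $I$ such that $S^p=\int s^p\,d\varrho(x)$ for $p=1,2$, where $s=\beta/(x+n\beta)$. One checks that $|s^2-s/n|=\ep|\Im s|$ and $\int|s|^2\Tr d\varrho=\ep\Tr J$. By the Cauchy--Schwarz inequality for positive matrix measures,
\[
\|S^2-S/n\|_\HS^2\le\ep^2\int(\Im s)^2\Tr d\varrho=\frac{\ep^2}2(\ep\Tr J-\Re\Tr S^2).
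\]
By \eqref{hyp}, $1-n\Tr S^2=D_*/D_j+O(r^{\kappa-1/2})$. Hence $T=S^2-(1+\tilde\delta)^{-1}(\Tr S^2)S$ satisfies $\|T\|_\HS\ls\ep\,\mathsf e\,n^{-1/2}$.

Let $Z_T=\bx^TT\bx-\Tr T$. From \eqref{incr} and $f(1+\tilde\delta+Z)=1$,
\[
\Delta\delta=\Tr S^2(1+S)^{-1}-\frac{\Tr S^2}{1+\tilde\delta}-fZ_T=\delta_{j-1}\Tr S^2-\Tr ST-fZ_T+O(\ep^2r^{2\kappa}/n).
\]
By \eqref{ward}, $|fZ_T|\ls\ep$. Also $\P(|Z|>1/2)\ls|\bd|^2+n^{-2}\ls\mathsf e/n$. Splitting according to whether $|Z|\le1/2$ gives $|\E_jfZ_T|\ls\ep\mathsf e/n$ and $\E_j|fZ_T|^2\ls\ep^2\mathsf e/n$.

Thus $\Delta(D\delta)=D_j(\Delta\delta-\alpha\delta_{j-1}/D_j)$ is $O(|D_j|\ep)$, has conditional mean $O(|D_j|\ep\mathsf e/n)$, and has conditional variance $O(|D_j|^2\ep^2\mathsf e/n)$. By \eqref{Dj}, $|D_*D_l|\le2|D_j|^2n_l/n_j$ for $l\le j$, and therefore
\begin{equation}\label{sum}
\sum_{l\le j}|D_l|\ep_l\mathsf e_l/n_l\ls|D_j|\ep_j .
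\end{equation}

Now consider the diagonal of $\beta R_j$ as a vector. Its increment has length $O(\ep)$ by \eqref{ward}. Splitting as above, its conditional variance is at most $C\sum_i|S\mathbf e_i|^4+C\ep^2/n\ls\ep^2/n$. By Lemma \ref{step}(i),(ii), applied with $\ell=(S\bx)_i$, its conditional mean has length at most
\[
C\ep r^\kappa\Big(\sum_i|S\mathbf e_i|^4\Big)^{1/2}+\ep\,\P(\hat f\ne f)\ls\ep r^{\kappa-1/2}/n .
\]
So, as long as goodness and \eqref{hyp} persist, both $D_l\delta_l/(|D_j|\ep_j)$ and the diagonal of $(\beta R_l-A)/\ep_j$, for $l\le j$, have bounded increments, bounded total drift and bounded predictable variation.

\emph{Closing the argument.} We obtain \eqref{hyp} from difference quotients in a finite family of triples. Let $j_0=k$ and $j_{q+1}=(j_q-\lfloor n_{j_q}/4\rfloor)_+$. Start with the given triple, and go through $q=0,1,\dots$ while $j_q>0$. At stage $q$, give each triple already present a partner, obtained by adding the real scalar $w_q=\gamma_{j_q}r_{j_q}^{-1/2}$ to its matrix at time $j_q$. The partner is followed for the times $j\le j_q$.

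After stage $q$ there are $2^{q+1}\ls r_{j_q}^4$ triples. By the Schwarz--Pick lemma, partners satisfy $|\beta^{\rm new}-\beta|\le(1+O(r_k^{-1/2}))w_q/n_{j_q}$. Since $\sum_qr_{j_q}^{-1/2}\ls r_k^{-1/2}$, all triples have the same $\gamma_j,n_j,r_j$ up to factors $1+O(r_k^{-1/2})$. For $j_{q+1}<j\le j_q$, the matrices $K_j$ of two partners from stage $q$ differ by a scalar of modulus between $w_q/2$ and $2w_q$.

Suppose time $j-1$ is good for both partners. Then $w\mapsto\Tr R_{j-1}(K_j+w)-\Tr P_j(K_j+w)$ is $O(r^\kappa/\gamma_j)$ at $0$ and at that scalar. Its second derivative is $O(r/\gamma_j^3)$ for $|w|\le\gamma_j/2$, because both traces have positive imaginary part for $|w|<\gamma_j$. So its derivative at $0$ is $O(r^{\kappa+1/2}/\gamma_j^2)$. This is \eqref{hyp}.

Stop all processes at the first time $j$ at which $\mathsf d_j>\ep_jr_j^\kappa$ for some triple followed at that time. For each $q$ and each triple present after stage $q$, apply Freedman's inequality and its Hilbert space version \cite{Pin} on $[0,j_q]$. The normalized martingales above stay below $cr_{j_q}^\kappa$, except with probability $C\exp(-c'r_{j_q}^\kappa)$. The quantities $|D_j|,\ep_j,r_j$ vary by bounded factors on $(j_{q+1},j_q]$, so outside these exceptional events no stopping occurs. A union bound completes the proof. \qed

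\subsection{Proof of Proposition \ref{aniso}}

Put $W=1+|\xi_{j-1}|$. When $\one_j=1$ we have $|\ba|^2\ls W/n$ and $\E_j|\ell|^2\ls W\nu$.

\emph{Part (i).} Decompose
\[
\hat f\ell^2=v^2+\ba^T\ba+G+G'+H,
\]
where
\[
H=(\hat f-1)\ell^2\one(|Z|>1/2),\qquad G=\sum_{i\ne l}a_ia_lx_ix_l-2v\,\bx^T\ba-v^2Z_o .
\]
Since $|H|\ls|\ell^2\hat g|$, Lemma \ref{step}(ii) gives $\E_j|H|\ls W\nu\ep$. With $Y=(f-1)\one(|Z|\le1/2)$,
\[
G'=\sum_ia_i^2(x_i^2-1)+(\ell^2-v^2)Y+v^2(Y+Z_o).
\]
Here $|Y|\ls1$, $\E_j|Y|^2\ls1/n$ and $|Y+Z_o|\ls|\tilde\delta|+|\sum Z_i|+|Z_o|^2$. Separating the multilinear part of $\ell^2-v^2$, we find
\begin{equation}\label{GG}
(\E_j|G|^4)^{1/2}\ls W^2\nu/n,\qquad\E_j|G'|^2\ls\sum_i|a_i|^4+v^2/n_0+W^2\nu r^{-1/2}/n .
\end{equation}
Also $|\E_j\ell^2Z|\ls\ep|\ba|^2+|v||\ba||\bd|$. Hence $\Delta\xi$ is the sum of three terms:
\begin{itemize}
\item a term of modulus $|H|/\rho$, whose conditional $L^1$ norm is $O(W\nu/r)$;
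\item a martingale difference of conditional variance $O(W^2\nu/r)$;
\item a predictable term of size $O(W\nu r^{-1/2})$.
\end{itemize}
Let $\xi^{\rm a}$ collect all increments with $W>2$. Among the remaining ones, let $\xi^{\rm b}$ collect the terms of the first kind, and $\xi'$ the rest. A star denotes the maximum modulus up to time $j$. By Doob's inequality, $\|\xi'^*\|_2^2+\|\xi^{{\rm b}*}\|_1\ls1/r_j$. The inequality $\E\mathcal M^*\le3\E\langle\mathcal M\rangle^{1/2}$, for a martingale $\mathcal M$ with predictable variation $\langle\mathcal M\rangle$, gives
\[
\E\xi^{{\rm a}*}\ls r_j^{-1/2}\,\E\xi^*\one(\xi^*>1)\ls r_j^{-1/2}\,\E\big((\xi'^*)^2+\xi^{{\rm b}*}+\xi^{{\rm a}*}\big).
\]
All terms are finite, so $\E\xi^{{\rm a}*}\ls r_j^{-3/2}$. This proves (i) with $\xi''=\xi^{\rm a}+\xi^{\rm b}$.

\emph{Part (ii).} When $\one_j=1$, write $\Delta\hat\bb=\mathbf m+\mathbf m'$, where $\mathbf m=S[v\bx-(\bx\bx^T-\diag(x_i^2))\ba]$. The vector $\mathbf m$ is centered and multilinear, with $(\E_j|m_i|^4)^{1/2}\ls\ep J_{ii}W\nu$. By \eqref{ward}, $|\hat f-1|^2|S\bx|^2\le\ep|\hat g|$. So Lemma \ref{step}(ii) gives $\E_j|\mathbf m'|^2\ls\ep^2W\nu$. Testing against unit vectors and using the same lemma, we also get
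\begin{equation}\label{bdrift}
\E_j\Delta\hat\bb=-vS\bk_j+O(\sqrt W\,\nu\,n^{-1/2}r^{\kappa-1})=O(\sqrt W\,\nu\ep).
\end{equation}
Hence $\sum_{l<j}\one_l\mathbf m_l'$ has $L^2$ norm $O(\ep_j)$.

Let $g_i$ be the sum of $\one_l(\mathbf m_l)_i$ over the steps $l<j$ at which $W\le2$ and $J_{ii}\le2\rho p_i$. Burkholder's inequality gives $\|g_i\|_4^2\ls\sum_{l<j}p_i\nu_l/n_l\ls p_i/n_j$. At step $l$, the omitted coordinates have total variance at most a constant times
\[
\ep_l\nu_l\Big(\rho\,\E W\one(W>2)+\sum_i\E e_i\Big)\ls\nu_ln_l^{-1}r_l^{-1/2},
\]
by (i) and \eqref{entry}, which depends only on (i). In particular $\E|\hat\bb_{j-1}|^2\ls1/n$. Since $|\ba-\bb_{j-1}|\le\ep|\bb_{j-1}|$, the decomposition follows. Summing \eqref{bdrift} and using \eqref{stop} gives the formula for the mean.

\emph{Part (iii).} By \eqref{GG} and Burkholder's inequality, the predictable terms and the terms $G$ contribute $O(r_k^{-1/2})$ in $L^4$. By (ii), $|a_i|^4\ls|(\bb_0)_i|^4+|g_i|^4+|a_i|^2|g_i'|^2$, so
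\[
\E\one_j\one(W\le2)\sum_i|a_i|^4\ls n_0^{-2}+n^{-2}r^{-1/2}.
\]
Thus the centered terms $G'$ contribute variance $O(1/r_0+r_k^{-3/2})$.

\emph{Part (iv).} The terms $1$, $\xi'$ and $\xi^{\rm a}$ are handled by \eqref{stop}, Cauchy--Schwarz and $\E\xi^{{\rm a}*}\ls r_k^{-3/2}$. Consider the $j$th increment of $\xi^{\rm b}$, which satisfies $\E_j|\Delta\xi^{\rm b}|\ls\nu_j/r_j$.

Let $\mathcal B_j$ be the event that the conclusion of Proposition \ref{aver} fails for the second triple after $\bx_j$ is replaced by an independent copy. By \eqref{ward}, this replacement changes each $\mathsf d_l$ by at most $4\ep_l$. Therefore $(\mathcal A')^c\subset\mathcal B_j\cup\bigcup_l\mathcal N_l$, where $\mathcal N_l$ is the event that, for the second triple, time $l-1$ is good and $\hat f\ne f$ at step $l$.

The events $\mathcal B_j$ and $\mathcal N_l$ with $l<j$ do not depend on $\bx_j$, so for them we integrate over $\bx_j$ first. For $l>j$ we integrate over $\bx_l$ first and use Lemma \ref{step}(i). For $l=j$ we use Lemma \ref{step}(ii) with $\theta=Ce^{-cr_k}$. Altogether,
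\[
\E|\Delta\xi^{\rm b}|\one_{(\mathcal A')^c}\ls\nu_jr_j^{-1}r_k^{-1/10}.
\]
Summing over $j$ finishes the proof. \qed

\end{document}
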